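\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{section}

\begin{document}

\title[Global continua for concave-convex problems in a ball]{Global continua for concave-convex problems in a ball: the sharp range, and critical and supercritical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{global bifurcation; concave-convex nonlinearity; critical exponent; dead core}

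\begin{abstract}
We consider radial solutions of the Dirichlet problem for $-\De u=f_\la(|x|,u,|\nabla u|)$ in a ball, where $f_\la$ is comparable, with constants $m\le M$, to $\la|u|^{q-2}u+|u|^{p-2}u$ and $1<q<2<p$. No oddness or variational structure is assumed. For every $p$ and every number of sign changes, an unbounded continuum bifurcates from $(0,0)$. The global picture found by Bartsch and Mandel on annuli holds for all such $f$ if and only if $M/m$ is below a constant $\kappa(N,p)$, which we identify. For the model nonlinearity with $p\ge2^*$ we determine where each continuum ends. If $p=2^*$, the sign-changing continua return to $\la=0$ except when $q=\frac{N+2}{N-2}$. We also prove the dead core conjecture of Bartsch and Mandel for the model nonlinearity.
\end{abstract}

\maketitle

\section{Introduction}

Ambrosetti, Brezis and Cerami \cite{ABC} initiated the study of the problem
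\begin{equation}\label{ABC}
-\De u=g_\la(u):=\la|u|^{q-2}u+|u|^{p-2}u\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
where $\Om\subset\R^N$ is bounded and $1<q<2<p$. For subcritical $p$ and any $\la>0$ there is a sequence of solutions with energy tending to $0$, and another with energy tending to $\infty$ \cite{BW}. On an interval these solutions lie on curves which start at $(\la,u)=(0,0)$ and turn exactly once \cite{Ch,Li}.

Bartsch and Mandel \cite{BM} treated the more general problem
\begin{equation}\label{P}
-\De u=f_\la(|x|,u,|\nabla u|)\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\end{equation}
on an annulus. They found continua $\cC_j^\pm$ of radial solutions with $j$ sign changes which emanate from $(0,0)$ and cover half-lines $(-\infty,\La_j^\pm]$, where $\La_j^\pm\to\infty$. In \cite[Remark~2.2]{BM} they ask what happens in a ball for $p<2^*$, $p=2^*$ and $p>2^*$. They also conjecture that all solutions with given $j$ have a dead core when $\la$ is very negative. These two questions are the subject of this paper.

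Several results on balls are available. Branches of radial solutions of autonomous equations were studied by Ambrosetti, Garcia Azorero and Peral \cite{AGP} and by Kuto \cite{Ku}. Tang \cite{Tg} counted the positive solutions of \eqref{ABC}. Sequences of nodal radial solutions of a fixed equation were obtained in \cite{CDZ,DD}. To our knowledge the class of nonlinearities in \cite{BM} has not been treated on a ball, and the ends of the nodal branches of \eqref{ABC} at critical growth have not been determined.

The proof in \cite{BM} starts from the degree of the superlinear problem at $\la=0$. In a ball that problem may have no nontrivial solution, so we start from the index of the small solutions for $\la>0$. This works for every $p$. The main difficulty is then blow-up at the centre, and for \eqref{P} the Sobolev exponent alone does not decide whether it occurs. Between the Serrin and Sobolev exponents the ratio $M/m$ of the structure constants matters. Such an effect was observed by Taliaferro \cite{Ta} for positive solutions of $au^{p-1}\le-\De u\le u^{p-1}$. We find the exact threshold by joining two separatrices in the Emden--Fowler plane. Related phase plane arguments were used for Pucci's operators in \cite{FQ}.

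The results are stated in Section~2. Section~3 contains the Emden--Fowler transformation and a Liouville theorem, and Section~4 the a priori estimates. The theorems on \eqref{P} are proved in Section~5, and those on \eqref{ABC} in Section~6.

\section{Statement of results}

Let $1<q<2<p<\infty$ and $N\ge2$. Except in Theorem~\ref{T4}, $\Om$ is the unit ball. We write $2_*=\frac{2(N-1)}{N-2}$ and $2^*=\frac{2N}{N-2}$, both infinite if $N=2$, and
\[
\theta=\frac2{p-2},\qquad \sigma=\theta(p-q),\qquad A=2\theta-N+2,\qquad B=\theta(N-2-\theta).
\]
The following hypotheses, with constants $0<m\le M$, are those of \cite{BM}.
\begin{itemize}
\item[(A1)] $f_\la(r,z,\xi)$ is continuous in $(\la,r,z,\xi)\in\R\times[0,1]\times\R\times[0,\infty)$ and differentiable in $r,\xi$. For $\la,s>0$ there is $K(\la,s)$ with $|\partial_rf_\la|,|\partial_\xi f_\la|\le K(\la,s)|f_\la|$ whenever $|z|,\xi\le s$.
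\item[(A2)] If $\la\ge0$, then $m(\la|z|^q+|z|^p)\le zf_\la(r,z,\xi)\le M(\la|z|^q+|z|^p)$.
\item[(A3)] If $\la\le0$, then $M\la|z|^q+m|z|^p\le zf_\la(r,z,\xi)\le m\la|z|^q+M|z|^p$.
\end{itemize}
Put $F_\la(r,z,\xi)=\int_0^zf_\la(r,s,\xi)\,ds$. Statements on the energy $I_\la(u)=\int_\Om(\frac12|\nabla u|^2-F_\la(|x|,u))$ require in addition:
\begin{itemize}
\item[(A4)] $f$ is independent of $\xi$. Uniformly in $r$, $\liminf_{|z|\to\infty}zf_\la/F_\la>2$ for $\la\in\R$, and $\limsup_{z\to0}zf_\la/F_\la<2$ for $\la>0$.
\end{itemize}

Next we define the threshold. If $2_*<p<2^*$, then $A,B>0$ and the origin is a saddle point of
\begin{equation}\label{EF1}
\ddot y=A\dot y+By-|y|^{p-2}y .
\end{equation}
Consider its two separatrices in $\{y>0\}$. Follow the unstable one forward as long as $\dot y>0$, and the stable one backward as long as $\dot y<0$. Let $y_u$ and $y_s$ be the suprema of $y$ on these two arcs, and set
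\[
\kappa=\kappa(N,p):=\begin{cases}\infty&\text{if }p\le2_*,\\ (y_u/y_s)^{p-2}&\text{if }2_*<p<2^*,\\ 1&\text{if }p\ge2^*.\end{cases}
\]
In the middle case $1<\kappa<\infty$, by Proposition~\ref{sep}. Let $m_\pm(\la)$ and $M_\pm(\la)$ be the lower and upper limits of $zf_{\la'}(r,z,\xi)/|z|^p$ as $\la'\to\la$, $r\to0$ and $z\to\pm\infty$, with $\xi$ unrestricted. Our last hypothesis is:
\begin{itemize}
\item[(A5)] $M_+(\la)<\kappa\,m_+(\la)$ and $M_-(\la)<\kappa\,m_-(\la)$ for all $\la\in\R$.
\end{itemize}
It holds if $M/m<\kappa$, so it is automatic when $N=2$ or $p\le2_*$. It holds for all $p<2^*$ if the upper and lower limits agree.

We work in $X=\{u\in C^1[0,1]:u'(0)=u(1)=0\}$ with the norm $\|u\|=\max\{\|u\|_\infty,\|u'\|_\infty\}$. Let $\cS\subset\R\times X$ be the set of classical radial solutions $(\la,u)$ of \eqref{P} with $u\ne0$. Such a pair belongs to $\cS_j^\pm$ if a longest sequence $r_0<r_1<\dots$ on which $u$ is nonzero and alternates in sign has $j+1$ terms, and $\pm u(r_0)>0$. This sign is well defined, since two such sequences with opposite initial signs would give a longer one. By $\pr$ we denote the projection onto the $\la$-axis.

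\begin{thm}\label{T1}
Assume (A1)--(A3). Then $\cS$ has connected components $\cC_j^\pm\subset\cS_j^\pm$, $j\in\N_0$, with the following properties.
\begin{itemize}
\item[(i)] $\cC_j^\pm$ is unbounded and $\overline{\cC_j^\pm}\setminus\cC_j^\pm=\{(0,0)\}$. The closures of two different components $\cC_j^\pm$ meet only in $(0,0)$.
\item[(ii)] $\La_j^\pm:=\sup\pr(\cC_j^\pm)\in(0,\infty)$, and $\La_j^\pm\to\infty$ as $j\to\infty$.
\item[(iii)] $\liminf_j\cC_j^\pm=\limsup_j\cC_j^\pm=[0,\infty)\times\{0\}$. For $\la>0$ and all large $j$ there are $(\la,\underline u_j^\pm)\in\cC_j^\pm$ with $\|\underline u_j^\pm\|\to0$, but $(\la,0)$ is not a branching point. Under (A4), $I_\la(\underline u_j^\pm)\to0^-$.
\end{itemize}
If (A5) holds as well, then:
\begin{itemize}
\item[(iv)] $\pr(\cC_j^\pm)=(-\infty,\La_j^\pm]$.
\item[(v)] For $\la\in\R$ and all large $j$ there are $(\la,\overline u_j^\pm)\in\cC_j^\pm$ with $\|\overline u_j^\pm\|_\infty\to\infty$, but $\la$ is not a branching point from infinity. Under (A4), $I_\la(\overline u_j^\pm)\to\infty$.
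\end{itemize}
\end{thm}

The terminology is that of \cite{BM}. The limits in (iii) are Kuratowski limits of sets. A number $\la$ is a bifurcation point from infinity if there are $(\la_n,u_n)\in\cS$ with $\la_n\to\la$ and $\|u_n\|_\infty\to\infty$. It is a branching point from infinity if such a sequence lies in a connected subset of $\cS$. A branching point is a trivial solution in the closure of a connected subset of $\cS$.

The constant $\kappa$ is optimal, including the case of equality.

\begin{thm}\label{T2}
If $M/m\ge\kappa$, there is an $f$ satisfying (A1)--(A3) such that \eqref{P} has no nontrivial radial solution for $\la=0$. Hence (i)--(v) hold for all $f$ satisfying (A1)--(A3) with given $m,M$ if and only if $M/m<\kappa(N,p)$.
\end{thm}

For \eqref{ABC} with $p<2^*$, all of Theorem~\ref{T1} applies. For any $p$, the part of $\cS_j^+$ in $\{\la>0\}$ is a continuous curve $(\la_j(\al),u_{j,\al})$, parametrized by $\al=\la^{-1/(p-q)}u(0)\in(0,\infty)$; this standard fact is recalled in Section~6. By oddness it suffices to describe $\cC_j^+$.

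\begin{thm}\label{T3}
Let $f_\la=g_\la$ and $p\ge2^*$. Then $\cC_j^+=\cS_j^+=\{(\la_j(\al),u_{j,\al}):\al>0\}$. As $\al\to\infty$, we have $u_{j,\al}(0)\to\infty$, and $\la_j(\al)$ has a finite limit $\la_j^\infty$.
\begin{itemize}
\item[(i)] If $p=2^*$ and $q\ne\frac{N+2}{N-2}$, then $\la_j^\infty=0$ for all $j$.
\item[(ii)] If $p=2^*$ and $q=\frac{N+2}{N-2}$ (so $N\ge7$), then $\la_0^\infty=0$ and $\la_j^\infty=\la_{j-1}(1/q)>0$ for $j\ge1$.
\item[(iii)] If $p>2^*$, then $0<\la_0^\infty<\la_1^\infty<\dots\to\infty$. If moreover $A^2<4(p-2)B$, then $\la_j(\al)-\la_j^\infty$ changes sign infinitely often, for every $j$.
\end{itemize}
The set of bifurcation points from infinity is $[0,\infty)$ in case (i), and the discrete set $\{\la_j^\infty:j\in\N_0\}$ in cases (ii) and (iii).
\end{thm}

\begin{thm}\label{T4}
Let $\Om$ be the annulus $\{\rho_1<|x|<\rho_2\}$, or the ball of radius $\rho_2$, in which case we put $\rho_1=0$. Let $u\neq0$ be a radial solution of \eqref{ABC} with $\la<0$ and $j$ sign changes. Then $u$ has exactly $j+1$ nodal domains, and with $C=C(N,p,q)$,
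\[
u(x)=0\qquad\text{whenever }|x|\ge\rho_1+C(j+1)|\la|^{-1/\sigma}.
\]
In particular $u$ has a dead core if $\la<-\big(C(j+1)/(\rho_2-\rho_1)\big)^\sigma$.
\end{thm}

\begin{rem}
a) The sets $\cS_j^\pm$ are defined in \cite{BM} by counting nodal domains. This agrees with our definition for $\la\ge0$, and for \eqref{ABC} it agrees for all $\la$. For general $f$ and $\la<0$ the number of nodal domains can change along a continuum (Remark~\ref{split}), which is why we count sign changes.

b) Theorem~\ref{T3}(ii) is a sublinear relative of the case $N=6$, $q=2$ of the Brezis--Nirenberg problem; see \cite{ABP,AG}. The inequality in (iii) says that $p-1$ is below the Joseph--Lundgren exponent. The proof of (iii) adapts ideas used for positive solutions with $q=2$ in \cite{MP,DF}.

c) The curves may turn more than once even for $p<2^*$; see Remark~\ref{four}.

d) All our results concern radial solutions. The problem for general bounded domains, also raised in \cite{BM}, is not settled here.
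\end{rem}

\section{The Emden--Fowler transformation}

We write $\De v=v''+\frac{N-1}rv'$, and $c,C$ denote positive constants. Let $\varphi$ be the radial solution of $-\De\varphi=\varphi$ with $\varphi(0)=1$. Then $|\varphi|\le1$, and its zeros $\sqrt{\mu_0}<\sqrt{\mu_1}<\dots$ have bounded gaps. Sturm comparison with $\varphi(kr)$ gives two facts about a function $v$ with $-v\De v\ge k^2v^2$ on an interval $I\subset(0,\infty)$:
\begin{itemize}
\item[(S1)] if $v$ has no zero in $I$, then $|I|\le C(N)/k$;
\item[(S2)] if $I=(0,R)$ contains only $j$ zeros of $v$, then $k^2R^2\le\mu_j$.
\end{itemize}
The substitution $t=\ln r$, $y=r^\theta v$ turns $-\De v=a|v|^{p-2}v$ into
\begin{equation}\label{EF}
\ddot y=A\dot y+By-a|y|^{p-2}y.
\end{equation}
For constant $a$, the solutions are those of \eqref{EF1} multiplied by $a^{-1/(p-2)}$. Let $U$ be the radial solution of $-\De U=|U|^{p-2}U$ with $U(0)=1$. It is classical that $U$ has infinitely many zeros if $p<2^*$, and that $U>0$ if $p\ge2^*$. Along \eqref{EF1},
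\begin{equation}\label{H}
H=\tfrac12\dot y^2-\tfrac B2y^2+\tfrac1p|y|^p\qquad\text{satisfies}\qquad\dot H=A\dot y^2.
\end{equation}

\begin{prop}\label{sep}
Let $2_*<p<2^*$. Then $B\le y_s^{p-2}<pB/2<y_u^{p-2}<\infty$. The unstable separatrix passes through $(y_u,0)$. The solution of \eqref{EF1} with initial point $(y_s,0)$ satisfies $\dot y\le0$ and $y\ge ce^{-Ct}$ for $t\ge0$.
\end{prop}

\begin{proof}
The unstable separatrix is given by $y=r^\theta U$. Since $U$ has a zero, $y$ has a first critical point, and $H>0$ there. On the stable separatrix $H<0$, so it is bounded. If $\dot y$ has a last zero on it, then $y=y_s$ and $\ddot y\le0$ at that time, and afterwards $y$ decays at an exponential rate. Otherwise $y$ converges monotonically to the equilibrium $y_s=B^{1/(p-2)}$ as $t\to-\infty$. The assertions follow in both cases.
\end{proof}

\begin{prop}\label{Liou}
Let $0<m\le M<\kappa m$. There is no $v\in C^{1,1}_{loc}[r_0,\infty)$ which is positive on $(r_0,\infty)$, solves $-\De v=a(r)v^{p-1}$ with $m\le a\le M$ a.e., and satisfies either $r_0>0$, $v(r_0)=0<v'(r_0)$, or $r_0=0$, $v'(0)=0<v(0)$.
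\end{prop}

\begin{proof}
Suppose $v$ exists. The case $p\le2_*$ is classical. If $N=2$, then $v$ is concave in $\ln r$, hence nondecreasing, which contradicts (S1). If $N\ge3$, put $s=r^{N-2}$ and $W=sv$. For large $s$ we have $-W_{ss}\ge cs^{2/(N-2)-p}W^{p-1}\ge cs^{-2}W^{p-1}$. So $W$ is nondecreasing, and integration over $(s,\infty)$ gives $W_s\ge cW^{p-1}/s$. Then $W$ blows up at a finite $s$, a contradiction.

Now let $2_*<p<2^*$ and $y=r^\theta v$. Choose $M'\in(M,\kappa m)$, so that
\[
\ell:=m^{-1/(p-2)}y_s<\ell':=(M')^{-1/(p-2)}y_u,\qquad m\ell^{p-2}\ge B.
\]

\emph{Step 1: $y$ exceeds $\ell$.} Write the unstable arc of \eqref{EF} with $a\equiv M'$ as $\dot y=\psi(y)>0$, $0<y<\ell'$. Along our solution, $D=\dot y-\psi(y)$ satisfies
\[
\dot D=(A-\psi'(y))D+(M'-a)y^{p-1}\ge(A-\psi'(y))D.
\]
Initially $D>0$. This is clear if $r_0>0$. If $r_0=0$, integration of the radial equation gives, as $t\to-\infty$,
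\[
\frac{\dot y}y=\theta+\frac{rv'}v\ge\theta-\Big(\frac MN+o(1)\Big)y^{p-2},\qquad
\frac{\psi(y)}y=\theta-\Big(\frac{M'}N+o(1)\Big)y^{p-2}.
\]
Thus $\dot y>\psi(y)$ as long as $y<\ell'$, and $y$ exceeds $\ell$ in finite time.

\emph{Step 2: $y$ returns to $\ell$ with $\dot y<0$.} Suppose that $y$ is nondecreasing from then on. By (S1) on the intervals $(r,2r)$, it is bounded. But $\ddot y-A\dot y\le y(B-my^{p-2})\le-c$, so $\dot y-Ay\to-\infty$, which is impossible. Hence at some time $y>\ell$ and $\dot y<0$. Since $\ddot y\le A\dot y$ while $y\ge\ell$, the claim follows.

\emph{Step 3: $y$ vanishes.} Write the stable arc of \eqref{EF} with $a\equiv m$ as $\dot y=-\chi(y)<0$, $0<y<\ell$; then $\chi(\ell^-)=0$. The quantity $Q=\dot y^2-\chi(y)^2$ has a value $Q_0>0$ when $y$ returns to $\ell$. As long as $\dot y\le-\chi(y)$,
\[
\dot Q=2\dot y\,\big(A(\dot y+\chi(y))-(a-m)y^{p-1}\big)\ge0.
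\]
So $\dot y\le-\sqrt{Q_0}$ for all later times, contradicting $y>0$.
\end{proof}

\section{A priori estimates}

In this section we assume (A1)--(A3). The inverse of $-\De$,
\[
Th(r)=\int_r^1s^{1-N}\int_0^s\tau^{N-1}h(\tau)\,d\tau\,ds,
\]
is compact from $C[0,1]$ to $X$ and has norm at most $1$. Hence closed bounded sets of solutions are compact, and every solution satisfies
\begin{equation}\label{basic}
\|u\|\le M\big(|\la|\,\|u\|_\infty^{q-1}+\|u\|_\infty^{p-1}\big).
\end{equation}
A nodal interval is a component $I$ of $\{u\ne0\}$. At a maximum point of $|u|$ in $I$ we have $-u\De u\ge0$, so (A3) gives
\begin{equation}\label{height}
\max_I|u|^{p-q}\ge m|\la|/M\qquad\text{if }\la<0.
\end{equation}

\begin{prop}\label{nodal}
If $(\la,u)\in\cS$ and $\la\ge0$, then $u$ and $u'$ have no common zero in $[0,1]$. The sets $\cS_j^\pm$ form a partition of $\cS$ into relatively open and closed subsets.
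\end{prop}

\begin{proof}
The first claim is proved by an energy argument, as in \cite[Proposition~4.3]{BM}. For $\la>0$ let $E=\frac12u'^2+F_\la(r,u,|u'|)$. By (A1) and (A2), on bounded sets
\[
|F_\la(r,z,\xi)-F_\la(\tilde r,z,\tilde\xi)|\le CF_\la(r,z,\xi)\big(|r-\tilde r|+|\xi-\tilde\xi|\big).
\]
As $u\in C^2[0,1]$, the function $E$ is Lipschitz and $|E'+\frac{N-1}ru'^2|\le CE$ a.e. For $\la=0$ the same holds with $E=\frac12(u'^2+u^2)$. Thus $-(C+\frac{2(N-1)}r)E\le E'\le CE$, and one zero of $E$ in $[0,1]$ forces $u=0$.

It remains to show that the number of sign changes is finite, and that this number and the initial sign are locally constant on $\cS$. At points with $\la\ge0$ this follows from the first claim. Near a point with $\la<0$, the heights of all nodal intervals are bounded below by \eqref{height}. So there are finitely many nodal intervals, and an alternating sequence may be taken to consist of their maximum points. It is then also alternating for any nearby solution, with the same signs. This argument is symmetric in the two solutions, which proves the claim.
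\end{proof}

From now on $\zeta:\R\to[0,1]$ is a smooth function with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$.

\begin{rem}\label{split}
The number of nodal intervals need not be constant on connected subsets of $\cS$. Let $\gamma=2/(2-q)$. Using a fixed partition of unity, define $u_\la$ for $\la\in[-2,-1]$ to be constant near $r=0$, equal to $(\la+2+(r-\frac12)^2)^{\gamma/2}$ near $\frac12$, equal to $(1-r)^\gamma$ near $1$, and positive elsewhere. Where $u_\la$ is small and positive, $\De u_\la/u_\la^{q-1}$ lies between positive constants. So for a large constant $b$, the function $a=(\De u_\la+bu_\la^{p-1})/(|\la|u_\la^{q-1})$ lies between positive constants on $\{u_\la>0\}$. Then $u_\la$ solves \eqref{P} with
\[
f_\la(r,z)=\la\big[1+(a-1)\,\zeta(2u_\la(r)/|z|-1)\big]|z|^{q-2}z+b|z|^{p-2}z.
\]
Keep the bracket independent of $\la$ for $\la\le-2$, let it equal $1$ for $\la\ge0$, and interpolate linearly on $[-1,0]$. Then (A1)--(A3) hold, and the nodal interval of $u_\la$ splits in two at $\la=-2$.
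\end{rem}

\begin{lem}\label{lower}
Let $(\la,u)\in\cS_j^\pm$. If $\la\le0$, then $M\|u\|_\infty^{p-2}\ge\mu_0$. If $\la>0$, then
\[
\|u\|_\infty^{2-q}\ge m\la/\mu_j\qquad\text{and}\qquad m\la^{(p-2)/(p-q)}\le\mu_j.
\]
In particular $\cS_j^\pm\cup\{(0,0)\}$ is closed in $\R\times X$.
\end{lem}

\begin{proof}
For $\la\le0$ we have $\mu_0\int_\Om u^2\le\int_\Om|\nabla u|^2\le M\int_\Om|u|^p$. For $\la>0$ apply (S2), noting that $\la|u|^{q-2}+|u|^{p-2}$ is at least $\la\|u\|_\infty^{q-2}$ and at least $\la^{(p-2)/(p-q)}$. Closedness now follows from Proposition~\ref{nodal}.
\end{proof}

\begin{lem}\label{upper}
Under (A5), the set $\{(\la,u)\in\cS_j^\pm:|\la|\le L\}$ is bounded for all $j$ and $L$.
\end{lem}

\begin{proof}
We first show that on this set
\begin{equation}\label{centre}
\|u\|_\infty\le C(1+|u(0)|).
\end{equation}
Choose $z_0$ with $zf_\la\ge\frac m2|z|^p$ for $|z|\ge z_0$ and $|\la|\le L$. At a critical point with $|u|>z_0$ we have $uu''<0$. Let $s>0$ be such a point, say with $u(s)>z_0$, and let $s'$ be the largest critical point in $[0,s)$. Then $u$ increases on $[s',s]$, so $u(s')\le z_0$. Moreover
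\[
\int_{s'}^sf_\la(r,u,|u'|)u'\,dr=-\int_{s'}^s\frac{N-1}ru'^2\,dr\le0.
\]
Substituting $z=u(r)$, we get $\frac m{2p}(u(s)^p-z_0^p)\le C(1+|u(s')|^p)$. Hence $|u(s)|\le C(1+|u(s')|)$, and either $|u(s')|\le z_0$ or $u$ changes sign in $(s',s)$. Start at a maximum point of $|u|$ and iterate. After at most $j+1$ steps we reach the centre or a point where $|u|\le z_0$. This proves \eqref{centre}.

If the lemma fails, then by \eqref{basic} and \eqref{centre} there are $(\la_n,u_n)\in\cS_j^\pm$ with $\la_n\to\la$ and $\al_n=|u_n(0)|\to\infty$. The functions $v_n(s)=\al_n^{-1}u_n(\al_n^{-1/\theta}s)$ and $\De v_n$ are uniformly bounded. Along a subsequence, $v_n\to v$ in $C^1_{loc}[0,\infty)$ and $\De v_n\to\De v$ weakly$^*$. Then $|v(0)|=1$, $v'(0)=0$ and $-\De v=a(s)|v|^{p-2}v$, where $m_\pm(\la)\le a\le M_\pm(\la)$ a.e.\ on $\{\pm v>0\}$. This is a linear equation for $v$ with bounded potential, so the zeros of $v$ are simple. Hence there are at most $j$ of them. On the last nodal interval, $|v|$ contradicts Proposition~\ref{Liou}.
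\end{proof}

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}

Consider a compact set of nontrivial solutions for a fixed $\la$ which is relatively open among these solutions. Its index is the Leray--Schauder degree of $u\mapsto u-Tf_\la(\cdot,u,|u'|)$ on an isolating neighbourhood. We use homotopy invariance in the following form: if $J$ is a closed interval and a set is compact and relatively open in $\cS\cap(J\times X)$, then the index of its slices is constant on $J$.

\begin{proof}[Proof of Theorem~\ref{T1}]
We treat the sign $+$; the other sign is handled in the same way. Fix $\rho\in(0,1)$ and $\bar\la>0$ with $M\rho^{p-2}<\min\{\frac12,\mu_0\}$ and $M\bar\la\rho^{q-2}<\frac12$. By \eqref{basic} and Lemma~\ref{lower}, every $(\la,u)\in\cS$ with $\la\le\bar\la$ and $\|u\|_\infty\le\rho$ satisfies
\begin{equation}\label{gap}
\la>0,\qquad\|u\|<\rho,\qquad\|u\|_\infty^{2-q}\le2M\la.
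\end{equation}

\emph{Step 1: For $0<\la\le\bar\la$, the set $Q_\la=\{u:(\la,u)\in\cS_j^+,\ \|u\|_\infty\le\rho\}$ has index $\pm1$.}
Put $s_0=(m\la/\mu_j)^{1/(2-q)}<\rho$. Let $\cO$ be the open set of those $u\in X$ with $\|u\|<\rho$, $\|u\|_\infty>s_0/2$ and $u(0)>0$ which have only simple zeros, exactly $j$ of them in $(0,1)$. The solutions in $\cO$ are the elements of $Q_\la$. With $\omega(u)=m\la\|u\|_\infty^{q-2}$, consider the homotopy
\[
-\De u=(1-\tau)f_\la(r,u,|u'|)+\tau\,\omega(u)u,\qquad0\le\tau\le1.
\]

Let $u\in\overline\cO$ be a solution. It satisfies \eqref{basic}, so $\|u\|<\rho$. It changes sign at most $j$ times, and $-u\De u\ge\omega(u)u^2$. On each nodal interval $r^{N-1}u'$ is strictly monotone, hence nonzero at every endpoint where $u$ vanishes. So every interior endpoint is a sign change, and there are finitely many nodal intervals. It follows that all zeros are simple and $u(0)\ne0$. Thus $u$ has the nodal pattern of the nearby elements of $\cO$, and (S2) gives $\|u\|_\infty\ge s_0$. Therefore $u\in\cO$, and the homotopy is admissible.

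For $\tau=1$ the only solution in $\cO$ is $s_0\varphi_j$, where $\varphi_j=\varphi(\sqrt{\mu_j}\,\cdot)$. Write $u=s\varphi_j+v$ with $v\perp\varphi_j$ in $L^2(\Om)$. In these coordinates $u-\omega(u)Tu$ is
\[
\big(s(1-\omega(s\varphi_j+v)/\mu_j),\ v-\omega(s\varphi_j+v)Tv\big).
\]
Near $(s_0,0)$, deform it linearly into $\big(s(1-\omega(s\varphi_j)/\mu_j),\,v-\mu_jTv\big)$. Since $\mu_j$ is a simple radial eigenvalue, the second component vanishes only for $v=0$, and then the first vanishes only for $s=s_0$. The final map is the product of a scalar function with a simple zero and a linear isomorphism. Its index is $\pm1$.

\emph{Step 2: Proof of (i) and (iv).} Let $o=(0,0)$ and $\Sigma=\cS_j^+\cup\{o\}$. Closed bounded subsets of $\Sigma$ are compact. We claim that $o$ and $\infty$ lie in the same component of the one-point compactification $\Sigma\cup\{\infty\}$.

If not, there is a compact, relatively open set $\cK\subset\Sigma$ containing $o$. By \eqref{gap} and \eqref{basic}, $\{\la\}\times Q_\la\subset\cK$ for some small $\la\in(0,\bar\la]$. Homotopy invariance on $[\la,\infty)$ shows that the slice $\cK_\la$ has index $0$. By \eqref{gap}, the set $\{(\la',u)\in\cK:\la'\le\la,\ \|u\|_\infty>\rho\}$ is compact and relatively open in $\cS\cap((-\infty,\la]\times X)$. So its slice $\cK_\la\setminus Q_\la$ also has index $0$. This contradicts Step~1 and proves the claim.

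We now remove the two points by a standard argument; cf.\ \cite{Al}. By Zorn's lemma there is a minimal compact connected set $\Gamma$ containing $o$ and $\infty$. Suppose that $\Gamma\setminus\{o,\infty\}$ is a disjoint union of nonempty relatively open sets $V_1,V_2$. By minimality, each compact set $V_i\cup\{o,\infty\}$ splits into two disjoint compact sets, one containing $o$ and the other $\infty$. Taking unions disconnects $\Gamma$, which is absurd.

So $\Gamma\setminus\{o,\infty\}$ is connected, and it accumulates at $o$ and at $\infty$. Let $\cC_j^+$ be the component of $\cS$ containing it. Proposition~\ref{nodal} and Lemma~\ref{lower} give (i) and $0<\La_j^+<\infty$. Under (A5), Lemma~\ref{upper} shows that $\pr(\cC_j^+)$ is unbounded below and that $\La_j^+$ is attained. This is (iv).

\emph{Step 3: Proof of (ii), (iii) and (v).} Let $L>1/\rho$. By \eqref{basic} and \eqref{height}, the set
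\[
\mathcal B_L=\{(\la,u)\in\cS:\la\le L,\ 1/L\le\|u\|_\infty\le L\}
\]
is compact. By Proposition~\ref{nodal} it misses $\cS_j^+$ for all $j\ge j_L$, say. By (i), \eqref{basic} and \eqref{height}, $\|u\|_\infty$ takes every positive value on $\cC_j^+$. Hence $\La_j^+>L$ for $j\ge j_L$, which proves (ii).

Let $0<\la<L$ and $j\ge j_L$. The set $\cC_j^+$ meets both $\{(\la',u):\la'<\la,\ \|u\|_\infty<1/L\}$ and its complement, so it meets its boundary. As it avoids $\mathcal B_L$, it contains a point $(\la,u)$ with $\|u\|_\infty<1/L$. Letting $L\to\infty$ yields the solutions $\underline u_j^+$. Under (A5), the same argument applies for any $\la\in\R$ to
\begin{equation}\label{W}
\{(\la',u):\la'<\la,\ \|u\|_\infty>L\},
\end{equation}
which $\cC_j^+$ meets by (iv) and \eqref{height}. This yields $\overline u_j^+$.

The $\cC_j^+$ cannot accumulate at a point of $\cS$, by Proposition~\ref{nodal}, nor at $(\la,0)$ with $\la<0$, by Lemma~\ref{lower}. This gives the limits in (iii). Every connected subset of $\cS$ lies in a single $\cS_j^\pm$, so Lemmas~\ref{lower} and~\ref{upper} exclude the branching points.

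Finally assume (A4). For a solution, $I_\la(u)=\int_\Om(\frac12uf_\la-F_\la)$, which gives $I_\la(\underline u_j^+)\to0^-$. It also gives $I_\la(u)\ge c\int_\Om|u|^p-C$. Since (A5) implies $p<2^*$, a bound in $L^p$ yields a bound in $L^\infty$ by the usual bootstrap. Hence $I_\la(\overline u_j^+)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If there is no nontrivial solution at $\la=0$, then (iv) fails. So only the first statement needs proof. For $p\ge2^*$ take $f_\la=mg_\la$ and recall that $U>0$. Let $2_*<p<2^*$. We may assume $M=\kappa m$. For a large integer $n$ put
\[
f_\la(r,z,\xi)=a(r,z,\xi)\,g_\la(z),\qquad a=m+(M-m)\,\zeta\big(n(1+z^2)^n(\theta|z|-r\xi)\big).
\]
Then (A1)--(A3) hold. The function $f_0$ is defined for all $r\ge0$, locally Lipschitz, and odd in $z$. It therefore suffices to show that, for $\la=0$ and every $\al>0$, the solution with $u(0)=\al$, $u'(0)=0$ is positive on $[0,1]$. While positive, $u$ decreases and $u\ge\al-M\al^{p-1}r^2/(2N)$. So we may assume $\al\ge\al_0:=M^{-1/(p-2)}$. The constants below do not depend on $\al$ or $n$.

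Since $M=\kappa m$, we have $\ell:=M^{-1/(p-2)}y_u=m^{-1/(p-2)}y_s$. Let $Y(t)$ follow the unstable arc of \eqref{EF} with $a\equiv M$ until it reaches $(\ell,0)$ at time $t_\al$, and let it solve \eqref{EF} with $a\equiv m$ afterwards. Choose $t_\al$ so that $V=r^{-\theta}Y$ satisfies $V(0)=\al$. Then $e^{-\theta t_\al}$ is a fixed multiple of $\al$. By Proposition~\ref{sep},
\begin{equation}\label{Ylow}
\dot Y\le0,\qquad Y\ge c(1+\al)^{-C}\qquad\text{for }t_\al\le t\le0.
\end{equation}
Also $\ddot Y(t_\al^-)<0$, and $\dot Y/Y\to\theta$ as $t\to-\infty$. Hence
\[
V\ge c\al,\qquad\theta V-r|V'|=V\dot Y/Y\ge c\al\min\{1,t_\al-t\}\qquad\text{for }t\le t_\al.
\]
With this $c$ put $\eps=\big(c\al n(1+c^2\al^2)^n\big)^{-1}$. For each fixed $k$,
\begin{equation}\label{eps}
\sup_{\al\ge\al_0}\eps\,(1+\al)^k\to0\qquad\text{as }n\to\infty.
\end{equation}
For $t\le t_\al-\eps$ we have $a(r,V,|V'|)=M$, so $u=V$ there. Let $y=r^\theta u$ and $d=y-Y$. The right side of \eqref{EF} is bounded near $(\ell,0)$, so $|d|+|\dot d|\le C\eps$ on $[t_\al-\eps,t_\al]$.

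For $t\ge t_\al$, and as long as $y>0$ and $|d|\le1$,
\[
\ddot d=A\dot d+Bd-m(y^{p-1}-Y^{p-1})-(a-m)y^{p-1}.
\]
Here $a>m$ only where $\dot y=r^\theta(\theta u-r|u'|)>0$, and there $\dot d>0$. So the last term does not increase $d^2+\dot d^2$, and $\frac d{dt}(d^2+\dot d^2)\le C(d^2+\dot d^2)$. Thus $|d|\le C\eps e^{C(t-t_\al)}\le C\eps(1+\al)^C$ for $t_\al\le t\le0$. By \eqref{Ylow} and \eqref{eps}, a single large $n$ ensures $|d|<\frac12\min\{1,Y\}$ up to $t=0$ for all $\al\ge\al_0$. Hence $u>0$ on $[0,1]$.
\end{proof}

\section{The Ambrosetti--Brezis--Cerami problem}

Let $G_\la(z)=\frac\la q|z|^q+\frac1p|z|^p$, $g=g_1$ and $G=G_1$. Let $w=w_\al$ solve
\begin{equation}\label{IVP}
-\De w=g(w),\qquad w(0)=\al>0,\quad w'(0)=0.
\end{equation}
The energy $\frac12w'^2+G(w)$ decreases, so $w$ is global. Initial value problems for this equation have unique solutions. At a double zero this follows as in Proposition~\ref{nodal}. Near a simple zero of $w$ it follows from Gronwall's lemma, because $|g(w)-g(\tilde w)|\le C|w|^{q-2}|w-\tilde w|$ and $|w|^{q-2}$ is integrable. Hence solutions depend continuously on the data and on $p$.

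Since $g(z)/z\ge1$, the function $w$ has infinitely many zeros $R_0(\al)<R_1(\al)<\dots\to\infty$. They are simple, and $R_j^2\le\mu_j$ by (S2). The nodal interval ending at $R_k$ contains exactly one critical point $\xi_k$, with $\xi_0=0$. The amplitudes $\be_k=|w(\xi_k)|$ decrease with $k$. By scaling, the elements of $\cS_j^+$ with $\la>0$ are exactly
\begin{equation}\label{curve}
\la_j(\al)=R_j(\al)^\sigma,\qquad u_{j,\al}(r)=R_j(\al)^\theta\,w_\al(R_j(\al)r),\qquad\al>0.
\end{equation}
This curve lies in $\cC_j^+$ because $\La_j^+>0$. Moreover,
\begin{equation}\label{resc}
\al^{-1}w_\al(\al^{-1/\theta}\,\cdot)\to U\quad\text{in }C^1_{loc}[0,\infty)\quad\text{as }\al\to\infty.
\end{equation}

\subsection*{Critical growth}
Let $p=2^*$, so that $\theta=\frac{N-2}2$, $\theta p=N$ and $\sigma=N-\theta q$. With $y=r^\theta w$, the Pohozaev function is
\[
P=r^N\big(\tfrac12w'^2+G(w)\big)+\theta r^{N-1}ww'
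=\tfrac12\dot y^2-\tfrac{\theta^2}2y^2+\tfrac1p|y|^p+\tfrac1qr^\sigma|y|^q.
\]
It satisfies $P(0)=0$ and $P'=\frac\sigma qr^{N-1}|w|^q=\frac\sigma qr^{\sigma-1}|y|^q$. Since $|y|^q\le C(1+P)$, Gronwall's lemma gives, on bounded intervals and uniformly in $\al$,
\begin{equation}\label{Pbound}
|y|\le C,\qquad0<P(r)\le Cr^\sigma.
\end{equation}
Put $b_k=R_k|w'(R_k)|/(N-2)$ and $\Phi_k=R_k^{N-1}|w'(R_k)|$. Then
\begin{equation}\label{Pb}
P(R_k)=\theta\,\Phi_kb_k.
\end{equation}

\begin{lem}\label{bubble}
Fix $k$ and suppose that $\be_k\to\infty$ as $\al\to\infty$. Then $R_k\to0$, and $b_k\ge c\be_k^{\,q+1-p}$ for large $\al$.
\end{lem}

\begin{proof}
Write $R=R_k$ and $\delta=\be_k^{-1/\theta}$. Replacing $w$ by $-w$ if necessary, assume $w(\xi_k)>0$. By \eqref{Pbound}, $\xi_k\le C\delta\to0$, and then $(\xi_k/\delta)^N\le pP(\xi_k)\to0$. Passing to the limit in the integral equation starting at $\xi_k$, we obtain
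\[
\delta^\theta w(\delta s)\to U(s)=\Big(1+\frac{s^2}{N(N-2)}\Big)^{-\theta}\qquad\text{in }C^1_{loc}(0,\infty).
\]
Hence $R/\delta\to\infty$, and
\begin{equation}\label{Plow}
P(R)\ge\frac\sigma q\int_\delta^{2\delta}r^{N-1}w^q\,dr\ge c\delta^\sigma.
\end{equation}

Let $h=w(R/2)$. Since $w$ decreases on $[\xi_k,R]$, (S1) on $(R/2,R)$ gives $R^2h^{q-2}\le C$. So $r^\sigma y^{q-2}=r^2w^{q-2}\le C(r/R)^2$ on $(\xi_k,R/2]$. There $P>0$ implies
\begin{equation}\label{logd}
(\dot y/y)^2\ge\theta^2-y^{p-2}-C(r/R)^2.
\end{equation}
Fix $\eta\le\frac12$ with $C\eta^2\le\theta^2/4$. Fix $L$ so large that, for large $\al$, we have $\dot y<0$ and $y^{p-2}<\theta^2/4$ at $r=L\delta$. By \eqref{logd} and continuity, $\dot y/y\le-\theta/2$ for $L\delta\le r\le\eta R$, so $y^{p-2}\le C\delta/r$ there. Inserting this into \eqref{logd} gives
\[
\dot y/y\le-\theta+C\delta/r+C(r/R)^2.
\]
The last two terms have bounded integrals over $[L\delta,\eta R]$ with respect to $dt=dr/r$. Thus $y\le C(\delta/R)^\theta$ at $r=\eta R$, and
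\[
cR^{2/(2-q)}\le h\le w(\eta R)\le C\delta^\theta R^{2-N}.
\]
In particular $R\to0$.

On $[R/2,R]$ we have $0\le g(w)\le Ch/R^2$, by $R^2h^{q-2}\le C$ and \eqref{Pbound}. Also $|w'|=2h/R$ at some point of this interval. Hence $|w'(R)|\le Ch/R$, so $\Phi_k\le C\delta^\theta$. Now \eqref{Pb} and \eqref{Plow} give $b_k\ge c\delta^{\sigma-\theta}=c\be_k^{\,q+1-p}$.
\end{proof}

\begin{prop}\label{crit}
Let $p=2^*$, $j\ge1$ and $\al\to\infty$. Then $R_0\to0$, and:
\begin{itemize}
\item[(i)] if $q>p-1$, then $\be_j\to\infty$ and $R_j\to0$;
\item[(ii)] if $q<p-1$, then $\be_j\to0$ and $R_j\to0$;
\item[(iii)] if $q=p-1$, then $w_\al\to-w_{1/q}$ in $C^1_{loc}(0,\infty)$ and $R_j(\al)\to R_{j-1}(1/q)$.
\end{itemize}
\end{prop}

\begin{proof}
Lemma~\ref{bubble} with $k=0$ gives $R_0\to0$. For $r\ge R_k$, the function $v=(-1)^{k+1}w$ satisfies $|v|\le\be_{k+1}$ and
\begin{equation}\label{next}
v(r)=b_k\big(1-(R_k/r)^{N-2}\big)-\int_{R_k}^rs^{1-N}\int_{R_k}^s\tau^{N-1}g(v)\,d\tau\,ds.
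\end{equation}
Taking $r=\xi_{k+1}$ and $r=2R_k$, we find
\begin{equation}\label{bbeta}
\be_{k+1}\le b_k\le2\be_{k+1}+CR_k^2\,g(\be_{k+1}).
\end{equation}
If $q>p-1$, then Lemma~\ref{bubble} and \eqref{bbeta} show that $\be_k\to\infty$ implies $\be_{k+1}\to\infty$. So (i) follows by induction.

Let $q\le p-1$, so that $z^q\le g(z)$ for $z\ge0$. By \eqref{Pb},
\[
b_0=\frac{p-q}q\cdot\frac{\int_0^{R_0}r^{N-1}w^q\,dr}{\int_0^{R_0}r^{N-1}g(w)\,dr},
\]
and hence $b_0$ is bounded. Suppose that $b_0\to b>0$ along a sequence. The denominator equals $\Phi_0=(N-2)b_0R_0^{N-2}$. For fixed $L$, the set $\{w\le L\}$ contributes only $O(R_0^N)=o(\Phi_0)$ to either integral. Therefore
\[
b=\frac{p-q}q\,\lim_{z\to\infty}\frac{z^q}{g(z)}.
\]

If $q<p-1$, this is a contradiction. So $\be_j\le b_0\to0$, and (S1) gives $R_j-R_0\le Cj\be_1^{(2-q)/2}\to0$. This proves (ii).

If $q=p-1$, then $b_0\ge c$ by Lemma~\ref{bubble}, so $b_0\to1/q$. Passing to the limit in \eqref{next} with $k=0$ gives $v\to w_{1/q}$ in $C^1_{loc}(0,\infty)$. The same formula gives $v(r)\ge(r-R_0)(b_0/r-Cr)$, so $R_1$ stays away from $0$. As the zeros of $w_{1/q}$ are simple, (iii) follows.
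\end{proof}

\begin{rem}\label{four}
Let $N\ge3$, $q<2^*-1$ and $j\ge1$. For $p<2^*$ close to $2^*$, there is an open interval of values $\la>0$ for which $\cC_j^+$ contains at least four solutions. So the exact multiplicity results of \cite{Ch,Li,Tg} do not extend to nodal solutions in a ball.

Indeed, by Proposition~\ref{crit}(ii) and continuity in $p$, there is $\al_1>1$ with $\be_1(\al_1)<1$ and $R_j(\al_1)<\frac12$. By \eqref{resc} and $p<2^*$, there is $\al_2>\al_1$ with $\be_1(\al_2)=1$. If $\be_k=1$, then $w'^2\le2G(1)<4$ beyond $\xi_k$, so $R_k>\frac12$. Hence $R_j(1)>\frac12$ and $R_j(\al_2)>\frac12$. Finally, $R_j\to0$ as $\al\to0$ by (S2), and as $\al\to\infty$ by \eqref{resc}. So $R_j$ takes each value in $(R_j(\al_1),\frac12)$ at least four times.
\end{rem}

\subsection*{Supercritical growth}

\begin{prop}\label{super}
Let $p>2^*$. As $\al\to\infty$, $R_j(\al)\to R_j^\infty$ with $0<R_0^\infty<R_1^\infty<\dots\to\infty$. If $A^2<4(p-2)B$, then $R_j(\al)-R_j^\infty$ changes sign infinitely often.
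\end{prop}

\begin{proof}
Now $A<0<B$, and $y_\al=r^\theta w_\al$ solves
\[
\ddot y=A\dot y+By-|y|^{p-2}y-e^{\sigma t}|y|^{q-2}y.
\]
Write this as $\dot x=\Psi(t,x)$ with $x=(y,\dot y)$. The equilibrium $x_e=(B^{1/(p-2)},0)$ of \eqref{EF1} has the asymptotically stable linearization $\ddot d-A\dot d+(p-2)Bd=0$. So there are a scalar product, an arbitrarily small closed ball $D\subset\{y>0\}$ around $x_e$, and a time $t_1$ with the following properties. For $t\le t_1$ the field $\Psi$ points inward on $\partial D$, and
\[
\langle\Psi(t,x)-\Psi(t,\tilde x),x-\tilde x\rangle\le-c|x-\tilde x|^2\qquad\text{for }x,\tilde x\in D.
\]

By \eqref{H}, the orbit of $r^\theta U$ lies in $\{H<0\}$ and converges to $x_e$. So by \eqref{resc} there is $t_0$ such that, for large $\al$, $y_\al$ is positive up to the time $t_\al=t_0-\theta^{-1}\ln\al$, and $x_\al(t_\al)\in D$. Then $x_\al$ stays in $D$ on $[t_\al,t_1]$, and
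\[
|x_\al(t_1)-x_{\tilde\al}(t_1)|\le Ce^{-c(t_1-t_\al)}\qquad\text{for }\tilde\al\ge\al.
\]
Hence $w_\al$ converges in $C^1_{loc}(0,\infty)$ to a solution $w_\infty$, which is comparable to $r^{-\theta}$ near $0$. Its zeros $R_j^\infty$ are simple and tend to infinity. Since $w_\al>0$ on $[0,e^{t_1}]$, we get $R_j(\al)\to R_j^\infty$.

Let $A^2<4(p-2)B$, and take $D$ small and $t_1$ very negative. On $[t_\al,t_1]$, the difference $d=r^\theta(w_\al-w_\infty)$ solves $\ddot d-A\dot d+k_\al(t)d=0$ with $k_\al\ge A^2/4+c$. So its number of zeros tends to infinity with $\al$. By uniqueness, $w_\al-w_\infty$ has no double zero, and it is negative near $r=0$, locally uniformly in $\al$. Its Pr\"ufer angle at $R_j^\infty$ is therefore continuous in $\al$ and tends to infinity. Thus $w_\al(R_j^\infty)$ changes sign infinitely often as $\al\to\infty$. So does $R_j(\al)-R_j^\infty$, because $w_\al\to w_\infty$ in $C^1$ near the simple zero $R_j^\infty$.
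\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Every $(\la,u)\in\cS$ satisfies the Pohozaev identity
\[
\tfrac12u'(1)^2=\int_0^1r^{N-1}\Big[\big(\tfrac Nq-\tfrac{N-2}2\big)\la|u|^q+\big(\tfrac Np-\tfrac{N-2}2\big)|u|^p\Big]dr.
\]
For $p\ge2^*$ this excludes $\la<0$, while $U>0$ excludes $\la=0$. So $\cS_j^+$ is the curve \eqref{curve}. By \eqref{resc} and $U>0$, we have $u_{j,\al}(0)=(\al^{1/\theta}R_j(\al))^\theta\to\infty$. Propositions~\ref{crit} and~\ref{super} give (i)--(iii).

In case (i), $\cC_j^+$ meets the set \eqref{W} for all $\la,L>0$. So Step~3 of the proof of Theorem~\ref{T1} gives bifurcation from infinity at every $\la>0$, and it also occurs at $\la_j^\infty=0$. In cases (ii) and (iii), consider a sequence of solutions with bounded $\la$ and $\|u\|_\infty=\la^{1/(p-q)}\al\to\infty$. Then $\al\to\infty$. The index $j$ stays bounded, because $\la_j(\al)$ increases with $j$ and $\la_j^\infty\to\infty$. Hence every limit of $\la$ is one of the $\la_j^\infty$.
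\end{proof}

\subsection*{Dead cores}

\begin{proof}[Proof of Theorem~\ref{T4}]
The energy $E=\frac12u'^2+G_\la(u)$ satisfies $E'=-\frac{N-1}ru'^2$ and $E(\rho_2)\ge0$. So $E\ge0$ throughout, and $u$ vanishes identically to the right of any double zero. Before the first double zero, all interior zeros are sign changes. Hence there are exactly $j+1$ nodal intervals, they are adjacent, and the first begins at $\rho_1$.

Let $z_\la=(p|\la|/q)^{1/(p-q)}$. Then $G_\la(z_\la s)=z_\la^p(|s|^p-|s|^q)/p$, and
\[
g_\la(z)/z\ge(1-q/p)z_\la^{p-2}\qquad\text{for }|z|\ge z_\la.
\]
At a critical point with $u\ne0$, $E\ge0$ forces $|u|\ge z_\la$, so it is a strict local maximum of $|u|$. Each nodal interval thus consists of at most two monotone pieces. By (S1), its part where $|u|\ge z_\la$ has length at most $Cz_\la^{-1/\theta}$. Since $u'^2\ge-2G_\la(u)$, the rest has length at most
\[
2\int_0^{z_\la}\frac{dz}{\sqrt{-2G_\la(z)}}=\sqrt{2p}\;z_\la^{-1/\theta}\int_0^1\frac{ds}{\sqrt{s^q-s^p}},
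\]
which is finite because $q<2$. As $z_\la^{-1/\theta}\le|\la|^{-1/\sigma}$, summing over the $j+1$ nodal intervals completes the proof.
\end{proof}

\end{document}
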